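\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Lo}{\mathscr{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\sumchi}{\sideset{}{^*}\sum_{\chi \bmod q}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{A discrete mean value of modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a holomorphic newform. Assuming the Generalized Riemann Hypothesis, we evaluate a smoothed form of the sum
\[
\sum_{\Im(\rho)\asymp T}L(\rho+\alpha,g\otimes\chi)
\]
over the zeros of $L(s,g\otimes\chi)$, on average over the primitive characters of conductor about $Q$. The formula is asymptotic as soon as $Q\ge(\log T)^{1/4+\e}$. As an application, we obtain for these very small families the degree two case of Shanks' conjecture and of its extension to all derivatives. The proof turns the root numbers into Kloosterman sums and applies the Kuznetsov formula. The main term then comes from $g$ itself.
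\end{abstract}

\maketitle

\section{Introduction}

This article concerns the first discrete moment of an $L$-function of degree two. For the Riemann zeta function such moments are well understood. Benli, Elma and Ng \cite{BEN} evaluate $\sum_\rho\zeta(\rho+\alpha)$ and $\sum_\rho\zeta^{(m)}(\rho)$, even with Dirichlet polynomials inserted. They record as an open problem the evaluation of $\sum_\rho L'(\rho,g)$ over the zeros of a modular $L$-function, as did Milinovich and Ng \cite{MN}. We treat this problem after a very short average over twists.

Fix a holomorphic newform $g$ of weight $\kappa$, level $N_0$ and trivial nebentypus. For instance, $g$ may be attached to any elliptic curve over $\mathbb Q$. Fix nonzero smooth functions $w,W\ge0$ supported in $[1,2]$. The sums to be studied are
\begin{align*}
S(\alpha,Q,T)&:=\sum_{(q,N_0)=1}\frac{w(q/Q)}{\varphi(q)}\sumchi\ \sum_{\rho}W\Big(\frac\gamma T\Big)L(\rho+\alpha,g\otimes\chi),\\
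S_m(Q,T)&:=\sum_{(q,N_0)=1}\frac{w(q/Q)}{\varphi(q)}\sumchi\ \sum_{\rho}W\Big(\frac\gamma T\Big)L^{(m)}(\rho,g\otimes\chi).
\end{align*}
Here $\chi$ is primitive, $\rho$ runs through the nontrivial zeros of $L(s,g\otimes\chi)$ with multiplicity, and $\gamma=\Im(\rho)$. We put
\begin{equation}\label{cdef}
\mathfrak s:=\frac{\varphi(N_0)}{N_0}\prod_{p\nmid N_0}\Big(1-\frac1{p^2}-\frac1{p^3}\Big),\qquad
\mathfrak c:=\mathfrak s\int w(y)\,dy\int W(y)\,dy .
\end{equation}

By GRH we mean the Riemann Hypothesis for all Dirichlet twists of $L(s,g)$, and for the Rankin--Selberg $L$-functions $L(s,f\times g)$, where $f$ is any holomorphic or Maass newform with trivial nebentypus.

\begin{theorem}\label{mainthm}
Assume GRH. There are functions $\mathcal A$ and $\mathcal B$, holomorphic near $0$ and depending only on $g$, $w$ and $W$, with $\mathcal A(0)=\mathcal B(0)=\mathfrak c$, for which the following holds. Let $\e>0$ and let $T$ be large. Uniformly for $1\le Q\le T$ and $|\alpha|\le1/\log T$, we have
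\[
S(\alpha,Q,T)=\frac{QT}{2\pi}\Big(2\mathfrak c\log(QT)-\frac{\mathcal A(\alpha)-\mathcal B(\alpha)(QT)^{-2\alpha}}{\alpha}\Big)+O\big(Q^\e\,T(\log T)^{5/4}\big).
\]
\end{theorem}

This is the degree two counterpart of Fujii's formula \cite{F} for $\sum_\rho\zeta(\rho+\alpha)$. Differentiation in $\alpha$ gives the moments of the derivatives.

\begin{corollary}\label{cor1}
Assume GRH and let $m\ge1$. There is a monic polynomial $\mathcal P_{m+1}$ of degree $m+1$, depending only on $m$, $g$, $w$ and $W$, such that for $1\le Q\le T$ we have
\[
S_m(Q,T)=\frac{(-1)^{m+1}}{m+1}\,\frac{\mathfrak c\,QT}{2\pi}\,\mathcal P_{m+1}\big(2\log(QT)\big)+O\big(Q^\e\,T(\log T)^{m+5/4}\big).
\]
In particular, if $\delta>0$ and $(\log T)^{1/4+\delta}\le Q\le T$, then
\[
S_1(Q,T)\sim\frac{\mathfrak c}{\pi}\,QT\log^2(QT)\qquad(T\to\infty).
\]
\end{corollary}

Thus $L'(\rho,g\otimes\chi)$ is real and positive in the mean, as Shanks conjectured for $\zeta'(\rho)$. The means of the higher derivatives alternate in sign. If $Q$ is any fixed positive power of $T$, every lower order term is obtained with a power saving. The bias must also be visible in individual $L$-functions of very small conductor.

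\begin{corollary}\label{cor2}
Assume GRH and let $\delta>0$. For every large $T$ there is a primitive character $\chi$ of conductor at most $(\log T)^{1/4+\delta}$ such that
\[
\Re\sum_\rho W\Big(\frac\gamma T\Big)L'(\rho,g\otimes\chi)\ge\Big(\frac1\pi\int W(y)\,dy-\delta\Big)T(\log T)^2 .
\]
\end{corollary}

\begin{remark}
The Gonek--Hejhal conjecture, transported to degree two, predicts that $\sum_{\gamma\asymp T}|L'(\rho,g)|$ has order $T(\log T)^{9/4}$. Up to $Q^\e$, the error term for the \emph{whole} sum over $q$ in $S_1(Q,T)$ is therefore the trivial bound for a \emph{single} $L$-function. For the same reason, our formula is not asymptotic when $Q$ is bounded. The problem of \cite{BEN,MN} for one fixed $L$-function is not settled here.
\end{remark}

\subsection{Sketch of the proof}
The residue theorem and the functional equation reduce the problem to
\[
\frac{\tau(\overline\chi)^2}{q}\,\overline\chi(N_0)\sum_{n\asymp(qT)^2}c(n)\chi(n)\,e\Big(-\frac{2\sqrt n}{q\sqrt{N_0}}\Big),\qquad
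\sum_{n}\frac{c(n)}{n^s}=L(s,g)\frac{L'}{L}(s+\overline\alpha,g).
\]
In degree one the phase is linear, and it can be expanded in a few Dirichlet characters. In degree two we meet instead sums over primes of the kind in Hypothesis S of Iwaniec, Luo and Sarnak \cite{ILS}. For such a sum of length $x$, the Riemann Hypothesis gives the bound $x^{3/4+\e}$, which just fails to reveal the main term.

The sum over $\chi$ produces a Kloosterman sum of modulus $q$. The phase is exactly that of the Bessel function which accompanies this sum in the Kuznetsov formula. The sum over $q$, however short, thus becomes an average of
\[
\frac{L(s,f\times g)}{\zeta(2s)}\cdot\frac{L'}{L}(s+\overline\alpha,f\times g)
\]
over the automorphic forms $f$ with spectral parameter up to about $T^{1/2}$. The total mass of this average is $O(Q^\e)$. Only $f=g$ has poles, and they give the main term. For the other forms we move to within $O(1/\log T)$ of the critical line. There we prove that the first absolute moment of $L(s,f\times g)/\zeta(2s)$ is $O((\log T)^{1/4})$.

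\subsection{A history of the first discrete moment}
Conrey, Ghosh and Gonek \cite{CGG} found the leading term of $\sum\zeta'(\rho)$, and Fujii \cite{F} found the lower order terms. Higher derivatives were treated by Kaptan, Karabulut and Y\i ld\i r\i m \cite{KKY} and by Hughes and Pearce-Crump \cite{HPC}.

In degree two, Conrey and Ghosh \cite{CG} weighted $L'(\rho,g)$ by a factor that cancels the oscillation of the gamma function. This restores a linear phase, and it underlies the work on simple zeros in \cite{B,BMN,Fa}. It does not evaluate the unweighted sum. Milinovich and Ng \cite{MN} determined the order of magnitude of $\sum|L'(\rho,g)|^2$ under the Riemann Hypothesis for $L(s,g)$.

Several ideas below come from earlier work. Iwaniec, Luo and Sarnak \cite{ILS} pass from a family of cusp forms to Dirichlet characters by way of Kloosterman sums, and we travel this road in the opposite direction. The detection of a Rankin--Selberg pole through a trace formula is familiar from Venkatesh \cite{V}. We write $L'/L$ as the derivative of a ratio, following Heap, Li and Zhao \cite{HLZ} and \cite{BEN}. The proof of Lemma \ref{moment} adapts Heath-Brown's method for fractional moments \cite{HB}.

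\section{Conventions, Notation, and Preliminary Estimates}

We assume GRH throughout, take $T$ large and $1\le Q\le T$, and write $\Lo:=\log T$. The value of $\e>0$ need not be the same at each occurrence. Implied constants may depend on $g$, $w$, $W$, $m$ and $\e$. A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for every $A$. We write $s=\sigma+it$ and $\widetilde w(z)=\int w(y)y^{z-1}\,dy$. The Kloosterman sum is $S(m,n;q)$, the Ramanujan sum is $R_d(n)$, and $\rad(n)=\prod_{p\mid n}p$.

\subsection{The twisted $L$-functions}
Let $\chi$ be primitive modulo $q$, with $(q,N_0)=1$. We abbreviate $L(s,g\otimes\chi)=\sum\lambda_g(n)\chi(n)n^{-s}$ to $L_\chi(s)$. The functional equation \cite[Chapter 14]{IK} is
\begin{equation}\label{fe}
L_{\overline\chi}(1-s)=\Delta_\chi(s)L_\chi(s),\qquad
\Delta_\chi(s)=\overline\chi(N_0)\frac{\tau(\overline\chi)^2}{q}\big(q\sqrt{N_0}\big)^{2s-1}G(s),
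\end{equation}
where $G(s)=\pm(2\pi)^{1-2s}\Gamma(s+\frac{\kappa-1}2)/\Gamma(1-s+\frac{\kappa-1}2)$ and the sign depends only on $g$. For bounded $\sigma$ and $t\ge1$, Stirling's formula gives
\begin{equation}\label{stirling}
\begin{split}
G(s)&=c_1\Big(\frac t{2\pi}\Big)^{2\sigma-1}e^{2it\log(t/2\pi e)}\big(1+O(t^{-1})\big),\\
\frac{\Delta_\chi'}{\Delta_\chi}(s)&=2\log\frac{q\sqrt{N_0}\,t}{2\pi}+O(t^{-1}).
\end{split}
\end{equation}
These expansions may be differentiated. Here and below, $c_1,c_2,c_3$ are constants depending only on $g$.

\subsection{The spectrum}
Let $\mathcal H(M)$ be the set of cuspidal newforms of level $M$ and trivial nebentypus, holomorphic or Maass. For $f\in\mathcal H(M)$, let $a_f$ be the first Fourier coefficient when $f$ has norm one on $\Gamma_0(M)\backslash\mathbb H$. If $f$ has Laplace eigenvalue $\frac14+t_f^2$, put
\[
\omega_f=\frac{|a_f|^2}{\cosh\pi t_f},\qquad B_f(x)=\frac{J_{2it_f}(x)-J_{-2it_f}(x)}{\sinh\pi t_f}.
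\]
If $f$ has weight $k$, put
\[
t_f=\frac{k-1}2,\qquad\omega_f=\frac{(k-1)!}{(4\pi)^{k-1}}|a_f|^2,\qquad B_f(x)=i^kJ_{k-1}(x).
\]
The absolute constants occurring in the Kuznetsov formula will be absorbed into $B_f$. The large sieve inequality of Deshouillers and Iwaniec \cite[Theorem 2]{DI} states that, for $K,x\ge1$,
\begin{equation}\label{ls}
\sum_{\substack{f\in\mathcal H(M)\\|t_f|\le K}}\omega_f\Big|\sum_{n\le x}b_n\lambda_f(n)\Big|^2\ll\Big(K^2+\frac{x^{1+\e}}M\Big)\sum_{n\le x}|b_n|^2 .
\end{equation}
In particular, the total weight of these forms is $O(K^2)$.

The newform Eisenstein series of level $M$ are indexed by $t_f\in\mathbb R$ and by the primitive characters $\xi$ of conductor $\sqrt M$; see \cite{Y}. They have $\lambda_f(n)=\sum_{ab=n}\xi(a)\overline\xi(b)(b/a)^{it_f}$, the same kernel $B_f$ as a Maass form, and spectral density
\begin{equation}\label{eisweight}
\omega_f\ll M^{-1+\e}|L(1+2it_f,\xi^2)|^{-2}\ll M^{-1+\e}(1+|t_f|)^\e.
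\end{equation}
We write $\int_{(M)}\cdots\,d\omega(f)$ for the sum over $\mathcal H(M)$ plus the sum over $\xi$ and integral over $t_f$, all with the weights $\omega_f$.

For any of these $f$, let $L_f(s):=L(s,f\times g)$. In the Eisenstein case this is a product of two shifted twists of $L(s,g)$. We use the following standard facts \cite[Chapter 5]{IK}.
\begin{itemize}
\item $L_f$ is entire unless $f=g$, in which case it has a simple pole at $s=1$.
\item Its analytic conductor is $O(M^2(|t_f|+|s|)^4)$ for $\sigma\ge\frac12$.
\item The local roots of $g$ at $p$ have modulus at most $1$. Those of $f$ and of $f\times g$ have modulus at most $p^{7/64}$, by Kim and Sarnak \cite{KS}.
\end{itemize}
Littlewood's argument, which does not require the Ramanujan conjecture, shows that GRH implies
\begin{equation}\label{lindelof}
L_f(s)\ll\big(M(1+|t_f|)|s|\big)^\e\quad(\sigma\ge\tfrac12),\qquad\frac1{L(s,g\times g)}\ll|s|^\e\quad(\sigma\ge1).
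\end{equation}
In the first bound a neighbourhood of the pole is excluded when $f=g$.

\section{Lemmas}

We first express the sum of the root numbers in terms of Kloosterman sums.

\begin{lemma}\label{gauss}
For all integers $n$ and $q\ge1$, we have
\[
\frac1{\varphi(q)}\sumchi\tau(\overline\chi)^2\chi(n)=\sum_{\substack{dr=q\\(d,r)=1}}\frac{\mu^2(d)R_d(n)}{\varphi(d)}S(n\overline d^{\,2},1;r).
\]
\end{lemma}

\begin{proof}
Call the left side $S^*(n;q)$. If $q_1$ and $q_2$ are coprime, then
\[
S^*(n;q_1q_2)=S^*(n\overline q_2^{\,2};q_1)\,S^*(n\overline q_1^{\,2};q_2),
\]
and $S(n,1;q)$ obeys the same rule. Since $R_d(n)$ is unchanged when $n$ is multiplied by a unit, it suffices to take $q=p^k$.

The sum over all characters, divided by $\varphi(q)$, equals $S(n,1;q)$ if $p\nmid n$ and vanishes otherwise. If $k\ge2$, imprimitive characters have vanishing Gauss sum, and $S(n,1;q)=0$ for $p\mid n$. Hence $S^*(n;q)=S(n,1;q)$. If $k=1$, the principal character has Gauss sum $-1$, and $S(n,1;p)=-1$ for $p\mid n$. Hence $S^*(n;p)=S(n,1;p)+R_p(n)/(p-1)$.
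\end{proof}

Next we write the Kuznetsov formula for the cusps $\infty$ and $0$ in terms of newforms. For $M\mid N$, let $\iota(M,N):=[\Gamma_0(M):\Gamma_0(N)]\ge N/M$.

\begin{lemma}\label{kuznetsov}
For $N,n\ge1$ and $\phi\in C_c^\infty(0,\infty)$, we have
\[
\sum_{(r,N)=1}\frac{S(n\overline N,1;r)}{r\sqrt N}\,\phi\Big(\frac{4\pi\sqrt n}{r\sqrt N}\Big)
=\sum_{M\mid N}\frac1{\iota(M,N)}\int_{(M)}\lambda_{f,N}(n)\int_0^\infty\phi(x)B_f(x)\frac{dx}x\,d\omega(f),
\]
where
\[
\lambda_{f,N}(n)=\sum_{\ell\mid(n,N/M)}y_{f,N}(\ell)\sqrt\ell\,\lambda_f(n/\ell).
\]
The numbers $y_{f,N}(\ell)$ are independent of $n$ and $\phi$, and they are $O(N^\e)$.
\end{lemma}

\begin{proof}
The left side is the sum of Kloosterman sums for $\Gamma_0(N)$ attached to the cusps $\infty$ and $0$, with the Fricke matrix as scaling matrix at $0$. By \cite[Theorem 1]{DI}, it equals a sum and integral over an orthonormal basis of automorphic forms. Each form contributes the Bessel transform of $\phi$, times its $n$th coefficient at $\infty$, times the conjugate of its first coefficient at $0$.

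The oldclass of a cuspidal newform $f$ of level $M$ is spanned by the forms $f_\ell$ with $\ell\mid N/M$, whose coefficients are $\sqrt\ell\,\lambda_f(n/\ell)$. Let $\mathcal G$ be their Gram matrix, divided by $\langle f,f\rangle$. By Rankin--Selberg unfolding, $\mathcal G$ is a tensor product over $p\mid N/M$ of Toeplitz matrices. The symbol of the matrix at $p$ is
\[
\Big|\sum_{k\ge0}\lambda_f(p^k)p^{-k/2}z^k\Big|^2\qquad(|z|=1),
\]
divided by its mean value. This symbol lies between two positive absolute constants. Hence the entries of $\mathcal G^{-1}$ are $O(N^\e)$.

The Fricke involution sends $f_\ell$ to $\pm f_{N/M\ell}$. Thus only $f_{N/M}$ has a nonzero first coefficient at $0$, and we may take $y_{f,N}(\ell)=\pm(\mathcal G^{-1})_{\ell,N/M}$. The index $\iota(M,N)$ converts the norm at level $N$ into the norm at level $M$.

The same computation applies to the continuous spectrum. Indeed, Young \cite[Sections 8--10]{Y} shows that it splits into oldclasses of newform Eisenstein series, with the same inner product formulas and Atkin--Lehner theory as for cusp forms.
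\end{proof}

We now estimate the Bessel transforms that will occur. Let $V$ be smooth and supported in $[\frac12,3]$. It may depend on $T$, but we require
\begin{equation}\label{Vcond}
V=W+O(T^{-1}),\qquad V^{(k)}\ll_k1\quad(k\ge0).
\end{equation}
Define
\[
\Phi(x):=\frac1T\int V\Big(\frac tT\Big)G(s)\Big(\frac x{4\pi}\Big)^{1-2s}dt\qquad(s=2+it).
\]
Let $\Phi_0(x):=\Phi(x)\psi(x/T)$, where $\psi$ is a fixed smooth function supported in $[\frac12,8]$ and equal to $1$ on $[\frac34,7]$. Finally, put
\[
\check\Phi(u,f):=\int_0^\infty\Phi_0(x)x^{2u}B_f(x)\frac{dx}x .
\]

\begin{lemma}\label{bessel}
Let $A\ge1$. Then $\Phi(x)-\Phi_0(x)\ll_AT^{-A}x^{-3}$. For $0\le\Re(u)\le1$, we have
\begin{equation}\label{transform}
\check\Phi(u,f)\ll_AT^{2\Re(u)-1}(1+|u|)^{O_A(1)}\Big(1+\frac{|t_f|^2}T\Big)^{-A}.
\end{equation}
For bounded $u$, we have
\begin{equation}\label{transformg}
\check\Phi(u,g)=c_3T^{-1}(2T)^{2u}\big(\widetilde W(2u)+O(T^{-1})\big).
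\end{equation}
\end{lemma}

\begin{proof}
By \eqref{stirling}, the integrand of $\Phi$ has amplitude of size $(T/x)^3$ and phase $2t\log(2t/ex)$. The phase is stationary only at $t=x/2$, so integration by parts gives the first assertion. The method of stationary phase gives
\begin{equation}\label{Phi0}
\Phi_0(x)=c_2T^{-1}x^{1/2}e^{-ix}V_1(x/2T),
\end{equation}
where $V_1$ is supported in $[\frac14,4]$ and satisfies \eqref{Vcond}.

The operator $\mathscr D=(x\partial_x)^2+x^2$ is symmetric for the measure $dx/x$, and $\mathscr DB_f=\pm4t_f^2B_f$. Moreover,
\[
\mathscr D(e^{-ix}v)=e^{-ix}\big((x\partial_x)^2v-2ix\,(x\partial_x)v-ixv\big).
\]
The term $x^2v$ has cancelled. Hence each transfer of $\mathscr D$ from $B_f$ to $\Phi_0(x)x^{2u}$ multiplies the trivial bound by $O(T(1+|u|)^2|t_f|^{-2})$. For $x\asymp T$ we always have $B_f(x)\ll1$, and $B_f(x)\ll T^{-1/2}$ when $|t_f|\le T^{2/3}$. When $|t_f|>T^{2/3}$, two extra transfers recover the factor $T^{-1/2}$. This proves \eqref{transform}.

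For \eqref{transformg}, we insert \eqref{Phi0} and the expansion $B_g(x)=x^{-1/2}(c_+e^{ix}+c_-e^{-ix})+O(x^{-3/2})$, where $c_\pm$ are nonzero constants. The term with $e^{-2ix}$ is negligible.
\end{proof}

The next identity describes the twist of an arbitrary Euler factor by Hecke eigenvalues.

\begin{lemma}\label{local}
Let $F(x)=\sum_{k\ge0}b_kx^k$ with $b_0=1$, and let $1/F(x)=\sum_{k\ge0}b_k^-x^k$. If $f$ is unramified at $p$, with local roots $a$ and $a^{-1}$, then
\[
\sum_{k\ge0}b_k\lambda_f(p^k)x^k=F(ax)F(x/a)\Big(1-\sum_{k\ge2}b_k^-\lambda_f(p^{k-2})x^k\Big).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $a^2\ne1$. The left side equals
\[
\frac{aF(ax)-a^{-1}F(x/a)}{a-a^{-1}}=F(ax)F(x/a)\sum_{k\ge0}b_k^-x^k\,\frac{a^{1-k}-a^{k-1}}{a-a^{-1}}.\qedhere
\]
\end{proof}

Define a multiplicative function $c_{\beta,\eta}$ by
\[
\sum_{n\ge1}\frac{c_{\beta,\eta}(n)}{n^s}=\frac{L(s,g)L(s+\beta+\eta,g)}{L(s+\beta,g)} .
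\]

\begin{lemma}\label{euler}
Let $d$ be squarefree and coprime to $N_0$. Let $N=N_0d^2$, and let $f$ be a cuspidal or Eisenstein newform of level $M\mid N$. Then
\begin{equation}\label{factor}
\sum_{n\ge1}\frac{c_{\beta,\eta}(n)R_d(n)\lambda_{f,N}(n)}{n^s}=\frac{L_f(s)L_f(s+\beta+\eta)}{L_f(s+\beta)}E_{f,d}(s,\beta,\eta),
\end{equation}
where $E_{f,d}$ is holomorphic for $\sigma-|\beta|-|\eta|>\frac12$ and $E_{f,d}(s,\beta,0)$ does not depend on $\beta$. If $\sigma-|\beta|-|\eta|\ge\frac34$, then $E_{f,d}\ll d^{1+\e}$. If $\sigma\ge\frac12+4/\Lo$ and $|\beta|,|\eta|\le1/\Lo$, then
\begin{equation}\label{Ebound}
E_{f,d}(s,\beta,\eta)\ll d^\e\rad(N/M)\,|\zeta(2s)|^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The values at $p^k$ of $c_{\beta,\eta}$ and of its Dirichlet inverse $c^-_{\beta,\eta}$ are $O((k+1)^5p^{k(|\beta|+|\eta|)})$. By Lemma \ref{local}, a prime $p\nmid N$ contributes to $E_{f,d}$ the factor
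\[
1-c^-_{\beta,\eta}(p^2)p^{-2s}+O(p^{-5/4}).
\]
This proves holomorphy. The product of these factors is bounded when $\sigma-|\beta|-|\eta|\ge\frac34$.

We have $c^-_{\beta,0}(p^2)=1$. In the range of \eqref{Ebound}, it follows that
\[
\sum_{p\nmid N}\frac{|c^-_{\beta,\eta}(p^2)-1|}{p^{2\sigma}}\ll\frac1\Lo\sum_p\frac{\log p}{p^{1+4/\Lo}}\ll1 .
\]
Hence the product over $p\nmid N$ is $O(d^\e|\zeta(2s)|^{-1})$ there.

For $p\mid N$, the local factors of $L_f$ and their reciprocals are $O(1)$. For each $\ell\mid N/M$, the part of the series supported on $n\mid N^\infty$ is a product over $p\mid N$. If $p^v\,\|\,\ell$, then
\[
\sum_{k\ge v}|c_{\beta,\eta}(p^k)|\,p^{v/2}|\lambda_f(p^{k-v})|\,p^{-k\sigma}\ll1,
\]
and the Ramanujan sum costs at most a further factor $p$ when $p\mid d$. If $p\mid d$ and $p\nmid N/M$, then $p^2\mid M$. In that case $\lambda_f(p^k)=0$ for $k\ge1$, and the factor $p$ does not arise. The primes dividing $N$ therefore contribute $O(d^\e\rad(N/M))$. Since $\rad(N/M)\ll d$, both bounds follow.
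\end{proof}

Our last lemma is the source of the exponent $\frac14$.

\begin{lemma}\label{moment}
Let $M\le4N_0T^2$, $T^{1/2}\le K\le2T$ and $1/\Lo\le\sigma_1-\frac12\le7/\Lo$. Then
\[
\sum_{\substack{f\in\mathcal H(M)\setminus\{g\}\\|t_f|\le K}}\omega_f\int_{\Re(s)=\sigma_1}\Big|\frac{L_f(s)}{\zeta(2s)}\Big|\frac{dt}{|s|^3}\ll M^\e K^2\Lo^{1/4}.
\]
\end{lemma}

\begin{proof}
Sums over $f$ in this proof are as in the statement. Let $P=MN_0\prod_{p\le p_0}p$, where $p_0$ is a large absolute constant. Define
\[
\sum_{n\ge1}\frac{b(n)}{n^s}:=\prod_{p\nmid P}\Big(1-\frac{\lambda_g(p)}{p^s}+\frac1{p^{2s}}\Big)^{-1/2},\qquad F_f(s):=\sum_{n\ge1}\frac{b(n)\lambda_f(n)}{n^s}.
\]
The coefficient of $x^2$ in $(1-\lambda x+x^2)^{1/2}$ is $\frac12-\frac18\lambda^2$. By Lemma \ref{local} and GRH, the function $F_f$ is therefore holomorphic for $\sigma>\frac12$, and
\begin{equation}\label{Fsize}
|F_f(s)|^2\asymp|L_f(s)|\,Y(s)\prod_{p\mid P}|L_{f,p}(s)|^{-1}.
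\end{equation}
Here $L_{f,p}$ is the Euler factor of $L_f$ at $p$, and
\[
Y(s):=\exp\Big(-\Re\sum_{p\nmid P}\frac{1-\lambda_g(p)^2/4}{p^{2s}}\Big).
\]
By \eqref{lindelof},
\[
\frac1{|\zeta(2s)|\,Y(s)}\ll M^\e|L(2s,g\times g)|^{-1/4}\ll M^\e|s|.
\]
It thus suffices to prove that $J(\sigma_1)\ll K^2\Lo^{1/4}$, where
\[
J(\sigma):=\sum_f\omega_f\int_{\Re(s)=\sigma}\frac{|F_f(s)|^2}{|s|^2}\,dt
=2\pi\int_1^\infty\sum_f\omega_f\Big|\sum_{n\le x}b(n)\lambda_f(n)\Big|^2\frac{dx}{x^{2\sigma+1}}.
\]
The second equality is Plancherel's formula. It holds, and $J(\sigma)$ is finite, for every $\sigma>\frac12$. Indeed, by \eqref{lindelof}, $F_f(s)/s$ lies in the Hardy space of the half-plane $\Re(s)>\sigma$.

Put $C=MK^2$, so that $\log C\asymp\Lo$. Let $\sigma_2=\sigma_1+A/\log C$, where $A$ is a large constant. The implied constants in \eqref{J2} and \eqref{J1} below do not depend on $A$, once $T$ is large in terms of $A$.

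In $J(\sigma_2)$, we use \eqref{ls} for $x\le C^{3/4}$, together with
\[
\sum_n\frac{b(n)^2}{n^{2\sigma_2}}\ll\exp\Big(\frac14\sum_p\frac{\lambda_g(p)^2}{p^{2\sigma_1}}\Big)\ll\Lo^{1/4}.
\]
For $x>C^{3/4}$ we have $x^{-2\sigma_2}\le e^{-3A/2}x^{-2\sigma_1}$. Therefore
\begin{equation}\label{J2}
J(\sigma_2)\ll K^2\Lo^{1/4}+e^{-3A/2}J(\sigma_1).
\end{equation}

In the other direction, the completed $L$-function of $f\times g$ is entire and has all its zeros on the critical line. By its Hadamard product, its modulus increases with $\sigma$ for $\sigma\ge\frac12$. For $|t|\le K$, Stirling's formula then gives
\[
|L_f(\sigma_1+it)|\ll C^{\sigma_2-\sigma_1}|L_f(\sigma_2+it)|=e^A|L_f(\sigma_2+it)|.
\]
Since $0\le1-\lambda_g(p)^2/4\le1$, we also have
\[
\frac{Y(\sigma_1+it)}{Y(\sigma_2+it)}\le\exp\sum_p\big(p^{-2\sigma_1}-p^{-2\sigma_2}\big)\ll A.
\]
The product over $p\mid P$ in \eqref{Fsize} changes by a bounded factor, because it has $o(\Lo)$ terms, each with bounded logarithmic derivative. Finally, $Y(s)\ll\Lo$ on the line $\Re(s)=\sigma_1$. So by \eqref{lindelof} the range $|t|>K$ contributes $O(KT^\e)$ to $J(\sigma_1)$. Hence
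\begin{equation}\label{J1}
J(\sigma_1)\ll Ae^AJ(\sigma_2)+K^2.
\end{equation}
We substitute \eqref{J2} into \eqref{J1}. For $A$ large enough, the term $Ae^{-A/2}J(\sigma_1)$ is absorbed by the left side, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

We begin by replacing $W(\gamma/T)$ with an analytic weight. Let
\[
h(z):=\frac1{\sqrt\pi}\int W\Big(\frac yT\Big)e^{-(z-y)^2}dy,\qquad H(s):=h\Big(\frac{s-1/2}i\Big).
\]
Then $\overline{H(1-\overline s)}=H(s)$. In a fixed horizontal strip we have $h^{(k)}(z)\ll_kT^{-k}$ and $h(z)=W(\Re(z)/T)+O(T^{-1})$. Moreover, $h$ has Gaussian decay as $\Re(z)$ leaves $[T,2T]$. For real $z$ the error $O(T^{-1})$ improves to $O(T^{-2})$. By the Lindel\"of bound for $L_\chi$, we may therefore replace $W(\gamma/T)$ with $H(\rho)$ at a cost of $O(1)$ for each character.

We integrate $(L_\chi'/L_\chi)(s)L_\chi(s+\alpha)H(s)$ around a rectangle with vertical sides $\sigma=-1$ and $\sigma=2$. The horizontal sides lie within distance $1$ of the heights $T/2$ and $3T$, and are chosen so that $L'_\chi/L_\chi\ll\Lo^2$ on them. They are negligible. The integrals over $t$ below are taken over this range, and their contours may be moved sideways with negligible error.

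On $\sigma=2$, the Dirichlet series has no term with $n=1$. Integration by parts shows that this side is negligible. On $\sigma=-1$ we conjugate and apply \eqref{fe}. With $\beta:=\overline\alpha$ and $s=2+it$, this gives
\[
\overline{\sum_\rho H(\rho)L_\chi(\rho+\alpha)}=\frac1{2\pi}\int\Big(\frac{\Delta_\chi'}{\Delta_\chi}(s)+\frac{L_\chi'}{L_\chi}(s)\Big)L_{\overline\chi}(1-s+\beta)H(s)\,dt+O(1).
\]
In the term with $\Delta'_\chi/\Delta_\chi$, we move to $\sigma=-1$ and expand $L_{\overline\chi}(1-s+\beta)$. Only $n=1$ contributes, and we evaluate it by \eqref{stirling}. In the other term, we replace $s$ by $s+\beta$ and use \eqref{fe} once more. Let $\varphi^*(q)$ be the number of primitive characters modulo $q$. We obtain
\begin{equation}\label{Sdecomp}
\overline{S(\alpha,Q,T)}=\frac T{\pi}\sum_{(q,N_0)=1}w\Big(\frac qQ\Big)\frac{\varphi^*(q)}{\varphi(q)}\int W(y)\log\frac{q\sqrt{N_0}\,Ty}{2\pi}\,dy+\frac T{2\pi}I_1+O(Q).
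\end{equation}
Here, for $j\in\{0,1\}$ and $s=2+it$,
\[
I_j:=\sum_{(q,N_0)=1}\frac{w(q/Q)}{\varphi(q)}\sumchi\frac1T\int V\Big(\frac tT\Big)\Delta_\chi(s)\sum_{n\ge1}\frac{c^{(j)}(n)\chi(n)}{n^s}\,dt,
\]
where $c^{(j)}:=\partial_\eta^jc_{\beta,\eta}|_{\eta=0}$. The function $V(y)$ is $H(2+\beta+iTy)$ times a fixed smooth cutoff, supported in $[\frac12,3]$ and equal to $1$ on $[\frac34,\frac52]$. It satisfies \eqref{Vcond}.

The quantity $I_0$ will serve to identify a constant. Its Dirichlet series is $L_\chi(s)$, and $\Delta_\chi(s)L_\chi(s)=L_{\overline\chi}(1-s)$. Moving to $\sigma=-1$ as before, we find that
\begin{equation}\label{I0direct}
I_0=\widetilde W(1)\sum_{(q,N_0)=1}w\Big(\frac qQ\Big)\frac{\varphi^*(q)}{\varphi(q)}+O(1).
\end{equation}

The function $\varphi^*/\varphi$, restricted to integers coprime to $N_0$, has the form $1*\varrho$ with $\varrho$ multiplicative. For $p\mid N_0$ we have $\varrho(p)=-1$. For other primes, $\varrho(p)=-1/(p-1)$ and $\varrho(p^2)=1/(p(p-1))$. All remaining values at prime powers vanish. Hence, for fixed smooth $w_1$ supported in $[1,2]$,
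\begin{equation}\label{count}
\sum_{(q,N_0)=1}w_1\Big(\frac qQ\Big)\frac{\varphi^*(q)}{\varphi(q)}=\mathfrak s\,Q\,\widetilde w_1(1)+O(Q^\e).
\end{equation}

We now transform $I_j$. By \eqref{fe},
\[
I_j=\sum_n\frac{c^{(j)}(n)}{\sqrt n}\sum_{(q,N_0)=1}\frac{w(q/Q)}{q}\,\Phi\Big(\frac{4\pi\sqrt n}{q\sqrt{N_0}}\Big)\frac1{\varphi(q)}\sumchi\tau(\overline\chi)^2\chi(n\overline{N_0}).
\]
By Lemma \ref{bessel}, we may replace $\Phi$ with $\Phi_0$ at negligible cost. We then apply Lemma \ref{gauss} and put $N=N_0d^2$, so that $q\sqrt{N_0}=r\sqrt N$. Up to a negligible error,
\[
I_j=\sqrt{N_0}\sum_{\substack{d\le2Q\\(d,N_0)=1}}\frac{\mu^2(d)}{\varphi(d)}\sum_n\frac{c^{(j)}(n)R_d(n)}{\sqrt n}\sum_{(r,N)=1}\frac{S(n\overline N,1;r)}{r\sqrt N}\,\phi_n\Big(\frac{4\pi\sqrt n}{r\sqrt N}\Big),
\]
where $\phi_n(x):=w(\sqrt n/(xQ_0))\Phi_0(x)$ and $Q_0:=Q\sqrt{N_0}/(4\pi)$. The sum over $n$ is finite.

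We apply Lemma \ref{kuznetsov} and express $w$ by Mellin inversion. Again up to a negligible error,
\begin{equation}\label{spectral}
\begin{split}
I_j=\sqrt{N_0}&\sum_{\substack{d\le2Q\\(d,N_0)=1}}\ \sum_{M\mid N}\frac{\mu^2(d)}{\varphi(d)\,\iota(M,N)}\\
&\times\int_{(M)}\frac1{\pi i}\int_{\Re(u)=1}\widetilde w(2u)Q_0^{2u}\check\Phi(u,f)\,\mathcal D_j(\tfrac12+u;f,d)\,du\,d\omega(f).
\end{split}
\end{equation}
This converges absolutely by \eqref{transform}. By Lemma \ref{euler},
\begin{equation}\label{Dj}
\begin{split}
\mathcal D_0(s;f,d)&=L_f(s)E_{f,d}(s,\beta,0),\\
\mathcal D_1(s;f,d)&=L_f(s)\Big(\frac{L_f'}{L_f}(s+\beta)E_{f,d}(s,\beta,0)+\partial_\eta E_{f,d}(s,\beta,0)\Big).
\end{split}
\end{equation}

We move the inner contour in \eqref{spectral} to $\Re(u)=4/\Lo$. Under GRH, the functions $\mathcal D_j$ have polynomial growth in this strip. They have poles only when $f=g$, at $u=\frac12$ and $u=\frac12-\beta$. Thus
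\[
I_j=\mathcal M_j+\mathcal E_j+O(1),
\]
where $\mathcal M_j$ is the contribution of the residues and $\mathcal E_j$ is that of the new contour. The next two sections prove the following theorems.

\begin{theorem}\label{Mthm}
There is a function $U(z,\beta)$, holomorphic near $(0,0)$ and depending only on $g$, $w$ and $W$, such that
\begin{align*}
\mathcal M_0&=Q\,U(0,0)+O(Q^\e),\\
\mathcal M_1&=-Q\,\frac{U(0,\beta)-U(-\beta,\beta)(QT)^{-2\beta}}\beta+O(Q^\e\Lo).
\end{align*}
\end{theorem}

\begin{theorem}\label{Ethm}
For $j\in\{0,1\}$ we have $\mathcal E_j\ll Q^\e\Lo^{j+1/4}$.
\end{theorem}

With these in hand we finish the proof. Take $j=0$, $\beta=0$ and $Q=T\to\infty$. Comparison with \eqref{I0direct} and \eqref{count} shows that $U(0,0)=\mathfrak c$.

Next, apply \eqref{count} with $w_1(y)=w(y)$ and with $w_1(y)=w(y)\log y$. The first term on the right of \eqref{Sdecomp} becomes
\[
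\frac{QT}{2\pi}\big(2\mathfrak c\log(QT)+\mathfrak c'\big)+O(Q^\e T\Lo),
\]
where $\mathfrak c'$ is a real constant. Since $Q\le T$, Theorem \ref{mainthm} follows with
\[
\mathcal A(\alpha)=\overline{U(0,\overline\alpha)}-\mathfrak c'\alpha,\qquad\mathcal B(\alpha)=\overline{U(-\overline\alpha,\overline\alpha)}.
\]
\qed

\section{Proof of Theorem \ref{Mthm}: Estimate for $\mathcal M_j$}

Write $u=\frac12+z$, and express the residues as an integral over the circle $|z|=2/\Lo$. For $f=g$ we have $M=N_0$ and $\iota(M,N)\ge d^2$. On the circle, $(QT)^{2z}\ll1$, and Lemma \ref{euler} gives
\[
\mathcal D_j(1+z;g,d)\ll d^{1+\e}\Lo^{j+1}.
\]
The term of $\mathcal M_j$ indexed by $d$ is therefore $O(Qd^{-2+\e}\Lo^j)$. So we may extend the sum over $d$ to infinity at a cost of $O(Q^\e\Lo^j)$. The error term in \eqref{transformg} contributes $O(Q\Lo^j/T)=O(\Lo^j)$.

Put $Z(z):=L(1+z,g\times g)$ and
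\[
\mathcal K(z,\beta,\eta):=2c_3\omega_g\sqrt{N_0}\Big(\frac{\sqrt{N_0}}{2\pi}\Big)^{1+2z}\widetilde w(1+2z)\widetilde W(1+2z)
\sum_{(d,N_0)=1}\frac{\mu^2(d)E_{g,d}(1+z,\beta,\eta)}{\varphi(d)\,\iota(N_0,N_0d^2)}.
\]
By Lemma \ref{euler}, $\mathcal K$ is holomorphic for $|z|,|\beta|,|\eta|\le\frac1{20}$, and $\mathcal K(z,\beta,0)$ does not depend on $\beta$. The function $\mathcal K$ is independent of $Q$ and $T$. Define
\[
U(z,\beta):=-z(z+\beta)Z(z)\Big(\frac{Z'}Z(z+\beta)\,\mathcal K(z,\beta,0)+\partial_\eta\mathcal K(z,\beta,0)\Big).
\]
Since $Z$ has a simple pole at $0$, the function $U$ is holomorphic near the origin, and
\[
U(0,0)=\mathcal K(0,0,0)\operatorname*{Res}_{z=0}Z(z).
\]
We have shown that
\begin{align*}
\mathcal M_0&=\frac Q{2\pi i}\oint(QT)^{2z}Z(z)\,\mathcal K(z,0,0)\,dz+O(Q^\e),\\
\mathcal M_1&=-\frac Q{2\pi i}\oint(QT)^{2z}\frac{U(z,\beta)}{z(z+\beta)}\,dz+O(Q^\e\Lo).
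\end{align*}
Evaluating the residues completes the proof.
\qed

\section{Proof of Theorem \ref{Ethm}: Bounding the error term $\mathcal E_j$}

We first remove the logarithmic derivative, losing only a factor $\Lo$. Let $\sigma=\frac12+4/\Lo$. By GRH, the function $L_f$ has no zero or pole in the disc of radius $3/\Lo$ about $s$. Let $X$ be the maximum of $|L_f|$ on the concentric disc of radius $2/\Lo$.

On the smaller disc, $v:=\log(X/|L_f|)$ is a nonnegative harmonic function. Since $|\beta|\le1/\Lo$, the gradient estimate and Harnack's inequality give
\[
\Big|\frac{L_f'}{L_f}(s+\beta)\Big|=|\nabla v(s+\beta)|\ll\Lo\,v(s+\beta)\ll\Lo\,v(s).
\]
Consequently,
\[
\Big|L_f(s)\frac{L_f'}{L_f}(s+\beta)\Big|\ll\Lo X\,v(s)e^{-v(s)}\le\Lo X.
\]
By Cauchy's formula, $X$ is at most a constant times the mean of $|L_f|$ on the circle $|s'-s|=3/\Lo$. On this circle $|\zeta(2s')|\asymp|\zeta(2s)|$, because $\zeta'/\zeta\ll\Lo$ to the right of $1+2/\Lo$.

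We insert \eqref{Ebound} into \eqref{Dj}, estimating $\partial_\eta E_{f,d}$ by Cauchy's formula. This gives
\begin{equation}\label{Dbound}
\mathcal D_j(s;f,d)\ll d^\e\rad(N/M)\,\Lo^j\int_0^{2\pi}\Big|\frac{L_f(s_\vartheta)}{\zeta(2s_\vartheta)}\Big|\,d\vartheta,\qquad s_\vartheta:=s+\frac{3e^{i\vartheta}}\Lo.
\end{equation}

Now $\rad(N/M)\le\iota(M,N)$, and $(QT)^{2u}\ll1$ on the new contour. By \eqref{spectral}, \eqref{transform}, \eqref{Dbound} and the rapid decay of $\widetilde w$, we have
\begin{equation}\label{Esum}
\mathcal E_j\ll\Lo^j\sum_{d\le2Q}d^{-1+\e}\sum_{M\mid N_0d^2}\ \max_{1/\Lo\le\sigma_1-1/2\le7/\Lo}\mathcal R(M,\sigma_1),
\end{equation}
where
\[
\mathcal R(M,\sigma_1):=\frac1T\int_{(M)}\Big(1+\frac{|t_f|^2}T\Big)^{-3}\int_{\Re(s)=\sigma_1}\Big|\frac{L_f(s)}{\zeta(2s)}\Big|\frac{dt}{|s|^3}\,d\omega(f).
\]

Consider first the cusp forms $f\ne g$ with $|t_f|\le T$. We apply Lemma \ref{moment} with $K=2^kT^{1/2}\le2T$. Their contribution to $\mathcal R(M,\sigma_1)$ is
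\[
\ll\sum_{k\ge0}4^{-3k}\,4^kM^\e\Lo^{1/4}\ll M^\e\Lo^{1/4}.
\]
For the remaining forms we use \eqref{lindelof} and the bound $1/\zeta(2s)\ll\Lo$. By \eqref{ls}, the form $g$ and the cusp forms with $|t_f|>T$ contribute $O(T^{-1+\e})$. There are at most $\sqrt M$ characters $\xi$, so by \eqref{eisweight} the Eisenstein series contribute $O(T^{-1/2+\e})$.

Hence $\mathcal R(M,\sigma_1)\ll M^\e\Lo^{1/4}$, and \eqref{Esum} gives $\mathcal E_j\ll Q^\e\Lo^{j+1/4}$.
\qed

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Cauchy's formula,
\[
S_m(Q,T)=\frac{m!}{2\pi i}\oint_{|\alpha|=1/\Lo}\frac{S(\alpha,Q,T)}{\alpha^{m+1}}\,d\alpha .
\]
The error term of Theorem \ref{mainthm} contributes $O(Q^\e T\Lo^{m+5/4})$. Put $x=2\log(QT)$. The main term contributes $m!\,QT/(2\pi)$ times the coefficient of $\alpha^{m+1}$ in $\mathcal B(\alpha)e^{-\alpha x}-\mathcal A(\alpha)$. This coefficient is a polynomial in $x$ with leading term $\mathfrak c(-x)^{m+1}/(m+1)!$, which proves the formula.

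The ratio of the error term to the leading term is $O(Q^{-1+\e}\Lo^{1/4})$. If $Q\ge\Lo^{1/4+\delta}$ and $\e$ is small in terms of $\delta$, this tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $Q=\frac12\Lo^{1/4+\delta}$. The weights $w(q/Q)/\varphi(q)$ attached to the characters are nonnegative. By \eqref{count}, their total is asymptotic to $\mathfrak sQ\widetilde w(1)$. By Corollary \ref{cor1} and \eqref{cdef}, the weighted mean of $\sum_\rho W(\gamma/T)L'(\rho,g\otimes\chi)$ is therefore asymptotic to $\pi^{-1}\widetilde W(1)T\Lo^2$. For at least one character, the real part of this sum is no smaller than the real part of the mean.
\end{proof}

\end{document}
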